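# Function Inversion with a Single Candidate, and Convex Bodies without Ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rösnick-Neugebauer (2018) determined the uniform complexity of inverting a function on a compact set: it is exponential in the moduli in general, and parameterized polynomial for bi-Lipschitz functions. His proof refines sets of candidate preimages and bounds their size by a packing argument. We show that one arbitrarily chosen candidate suffices. This reduces the proof to a few triangle inequalities and improves the exponent. We also reprove his polynomial-time translation from weak membership to distance for convex bodies, using nested line searches in place of the ellipsoid method and polarity.

## 1. Introduction

In Computable Analysis, sets and functions are handed to a machine as oracles that answer with approximations. The cost of an operator depends on what these oracles answer and on which parameters accompany them. Kawamura and Cook [KC12] provided a framework for measuring this cost, and Rösnick-Neugebauer [RN18] applied it to subsets of Euclidean space. Two of his theorems concern us here.

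The first compares representations. On convex bodies, weak membership and distance are computably equivalent [Zie02]. Given an inner ball and an outer radius, the translation takes polynomial time [RN18, §3.3]. That proof passes through linear optimization by the ellipsoid method and takes polars twice. One can instead apply the theorem on convex function minimization [GLS88, Thm. 4.3.13], but this also rests on the ellipsoid method.

The second, our main subject, concerns function inversion. Ko [Ko91, Ch. 4] showed that inversion is easy on an interval, whereas in the plane it is tied to $\mathsf P$ versus $\mathsf{UP}$. The uniform theorem of [RN18, §5.2] identifies bi-Lipschitz functions as a tractable class in every dimension. Its proof, the only one we know, keeps all grid points whose images are near the target and refines each of them. It then counts the survivors by packing disjoint balls into the image space, and treats targets outside the image separately.

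### Results obtained in this note

We prove both theorems directly from the definitions.

For inversion (Theorem 4.2), we choose the acceptance test so that *every* accepted point is close to the preimage. Any one accepted point then locates the next search window. Candidate sets, the packing argument and the case distinction all disappear, and the exponent involves two composed moduli instead of three. A short adversary argument shows that the exponential cost for bi-Hölder functions is unavoidable (Proposition 4.3). The corresponding lower bound in [RN18] is non-uniform and conditional; ours is uniform and unconditional.

For convex bodies (Theorem 3.1), we write the distance as the minimum of a convex function on a cube and minimize one coordinate at a time. As in [RN18], the dimension is fixed. The degree of our polynomial grows with the dimension, which is not the case for the ellipsoid method.

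Several ideas are borrowed:

- Recognizing an approximate preimage by its small residual is the purpose of the moduli in [Ko91, §4.1] and [Koh93]. See [Koh26] for computing a zero by successive searches from a more general modulus.
- Searching grids from coarse to fine is the plan of [RN18].
- Hiding a hard permutation in a real function follows [Ko91, RN18], and the query bound for inverting permutations is folklore.
- The tools of Section 3 are standard: evaluating a gauge by bisection, exact penalties [Cla83], and line search with inexact values [BOWW12, §4], [DT14, §4].

### Preliminaries, notation

Let $\mathbb D_k:=2^{-k}\mathbb Z$ and $\mathbb D:=\bigcup_k\mathbb D_k$. Throughout, $\|\cdot\|$ is the maximum norm and $\overline B(p,\rho)$ is its closed ball. For $j+k\ge0$,

$$|\overline B(p,2^j)\cap\mathbb D_k^d|\le(2^{j+k+1}+1)^d\le 2^{d(j+k+2)}.\tag{1}$$

The dimensions $d,e$ are fixed, and all sets to be represented are non-empty.

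## 2. Model, representations and complexity

We use the oracle machines and representations of [KC12, RN18]. A name is a string function. Points are written in binary, while precisions, radius parameters and values of moduli are written in unary. Output names are padded to be length-monotone.

A *second-order polynomial* is an expression built from the input length and constants by addition, multiplication and application of the oracle's length function. *Parameterized polynomial time* means a bound of this kind multiplied by a function of the parameters alone.

**Definition 2.1 (representations of sets).** Let $S\subseteq\mathbb R^d$ be compact.

1. If $S$ is the closure of its interior, an $\boldsymbol\omega$-name of $S$ returns a bit $\phi(p,m)$ for each $p\in\mathbb D^d$ and precision $m$. This bit is $1$ if $\overline B(p,2^{-m})\subseteq S$, and $0$ if $\overline B(p,2^{-m})\cap S=\emptyset$.
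2. A $\boldsymbol\delta$-name for a norm $\nu$ approximates $d_S(q):=\min_{x\in S}\nu(q-x)$ within $2^{-n}$, given $q\in\mathbb D^d$ and $n$.
3. A $\boldsymbol\kappa$-name supplies an integer $b$ with $S\subseteq\overline B(0,2^b)$. It also decides membership in sets $B_k\subseteq\mathbb D_k^d$ whose Hausdorff distance from $S$ is at most $2^{-k}$.

The enrichment $\sqcap\,\mathsf{ar}\sqcap\mathsf b$ adds $a\in\mathbb D^d$ and $r,b\in\mathbb Z$ with $\overline B(a,2^{-r})\subseteq S\subseteq\overline B(0,2^b)$.

Using another norm in item 1 or in the enrichment only shifts $m$, $r$ and $b$ by constants.

## 3. Comparing representations: weak membership and distance

**Theorem 3.1.** *Let $\nu$ be a polynomial-time computable norm on $\mathbb R^d$. On compact convex sets with non-empty interior, $\boldsymbol\omega\sqcap\mathsf{ar}\sqcap\mathsf b$ translates to $\boldsymbol\delta$ in fully polynomial time. That is, the time is polynomial in $n$, $|r|$, $|b|$ and the lengths of $a$ and $q$.*

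The assumption on $\nu$ is necessary, since the distance from $q$ to $[-2^{-n},2^{-n}]^d$ is $\nu(q)+O(2^{-n})$. The proof uses one lemma, which we prove afterwards.

**Lemma 3.2 (line search).** *Let $s\ge1$ and $n\ge0$ be integers, and let $h\colon[-2^s,2^s]\to\mathbb R$ be convex and $2^{4s}$-Lipschitz. Then $\min h$ can be found within $2^{-n}$ in polynomial time from $O(n+s)$ approximate values of $h$. The arguments are dyadic, and their lengths and the required precisions are $O(n+s)$.*

*Proof of Theorem 3.1.* We may assume $n\ge0$. Translate $S$ and $q$ by $-a$. Choose an integer $s\ge1$ of size $O(1+|r|+|b|)$ such that

$$\overline B(0,2^{-s})\subseteq S\subseteq Q:=[-2^s,2^s]^d\qquad\text{and}\qquad\nu\le2^s\|\cdot\|.$$

The gauge $\gamma(x):=\inf\{t>0\mid x\in tS\}$ is subadditive, positively homogeneous and at most $2^s\|x\|$. Hence it is convex and $2^s$-Lipschitz. Moreover $S=\{\gamma\le1\}$. Put

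$$\Gamma:=\max\{1,\gamma\},\qquad H(x):=\nu(q-x)+2^{2s}\big(\Gamma(x)-1\big).$$

Then $H$ is convex and $2^{4s}$-Lipschitz, and $1\le\Gamma\le2^{2s}$ on $Q$.

*The minimum of $H$ on $Q$ is $d_S(q)$.* On $S$ we have $H(x)=\nu(q-x)$, so the minimum is at most $d_S(q)$. For any $x\in Q$, the point $y:=x/\Gamma(x)$ lies in $S$, and

$$\nu(x-y)=(\Gamma(x)-1)\,\nu(y)\le2^{2s}(\Gamma(x)-1).$$

Hence $H(x)\ge\nu(q-y)\ge d_S(q)$.

*Evaluating $H$.* Let $x\in Q$ and $t\in[0,1]$ be dyadic, and query $\phi(tx,m+s)$.

- Answer $1$ means that the queried ball meets $S$. Then $t\gamma(x)\le1+2^{-m}$, so $t\le1/\Gamma(x)+2^{-m}$.
- Answer $0$ means that the ball is not contained in $S$. Then $t\gamma(x)\ge1-2^{-m}$, so $t\ge1/\Gamma(x)-2^{-m}$.

Thus $m$ bisection steps on $[0,1]$ give $1/\Gamma(x)$ within $2^{-m+1}$. Since $1/\Gamma(x)\ge2^{-2s}$, taking $m=n+O(s)$ gives $H(x)$ within $2^{-n}$ in polynomial time.

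*Minimizing $H$.* Set $H_d:=H$ and

$$H_{j-1}(x_1,\dots,x_{j-1}):=\min_{|t|\le2^s}H_j(x_1,\dots,x_{j-1},t).$$

Partial minimization preserves convexity and the Lipschitz constant, so Lemma 3.2 evaluates $H_{j-1}$ from $H_j$. Nesting it $d$ times gives $H_0=d_S(q)$ from $O((n+s)^d)$ evaluations of $H$. All their argument lengths and precisions are $O(n+s)$, because $d$ is constant. ∎

*Proof of Lemma 3.2.* Let $T:=3(n+5s+2)$, and let $\eta$ be the largest power of two with $(T+1)\eta\le2^{-n-1}$. Write $\tilde h$ for values computed within $\eta$.

Starting with the whole domain, repeat the following step $T$ times. For the current interval $[l,w]$, let $u:=(3l+w)/4$ and $v:=(l+3w)/4$. Keep $[l,v]$ if $\tilde h(u)\le\tilde h(v)$, and keep $[u,w]$ otherwise.

In the first case $h(v)-h(u)\ge-2\eta$. By convexity, every discarded point $t$ satisfies

$$h(t)\ge h(v)+\frac{t-v}{v-u}\big(h(v)-h(u)\big)\ge h(v)-\eta,$$

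since the fraction lies in $[0,1/2]$. The second case is symmetric. So each step raises the minimum over the current interval by at most $\eta$. It also adds at most two binary digits to the endpoints.

The final interval has length $2^{s+1}(3/4)^T\le2^{-n-4s-1}$, so $h$ varies on it by at most $2^{-n-1}$. Therefore $\tilde h(l)$ is within $(T+1)\eta+2^{-n-1}\le2^{-n}$ of $\min h$. ∎

## 4. Function inversion

### 4.1. Prerequisites

Let $f$ be a function from a compact subset of $\mathbb R^d$ to $\mathbb R^e$. Functions $\overline\mu,\underline\mu\colon\mathbb N\to\mathbb N$ are *moduli of continuity* and *of unicity* for $f$ if, for all $x,y\in\operatorname{dom}f$ and all $n$,

$$\|x-y\|\le2^{-\overline\mu(n)}\implies\|f(x)-f(y)\|\le2^{-n},$$

$$\|f(x)-f(y)\|\le2^{-\underline\mu(n)}\implies\|x-y\|\le2^{-n}.$$

As in the proof in [RN18], moduli are taken to be strictly increasing. Every function with moduli has strictly increasing ones, and Remark 4.6 shows that some such convention is needed.

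A bi-Hölder function is presented with moduli

$$\overline\mu(n)=\lceil(n+\overline c)/\overline\alpha\rceil,\qquad\underline\mu(n)=\lceil(n+\underline c)/\underline\alpha\rceil,$$

where $\overline\alpha,\underline\alpha\in(0,1]$ are the Hölder exponents of $f$ and $f^{-1}$, and $\overline c,\underline c\in\mathbb N$. The bi-Lipschitz case is $\overline\alpha=\underline\alpha=1$, with Lipschitz constants $2^{\overline c}$ and $2^{\underline c}$.

**Definition 4.1 (representations of functions [RN18]).** An $\boldsymbol\iota_\subseteq$-name of $f$ consists of moduli $\overline\mu,\underline\mu$ and a map $\phi\colon\mathbb D^d\times\mathbb N\to\mathbb D^e$ with the following property. Whenever $\operatorname{dom}f\cap\overline B(p,2^{-\overline\mu(m+1)})$ is non-empty, it contains a point $z'$ with

$$\|\phi(p,m)-f(z')\|\le2^{-(m+1)}.$$

A $\boldsymbol\theta$-name of $(f,S)$, for compact $S\subseteq\operatorname{dom}f$, combines such a name with a $\boldsymbol\kappa$-name of $S$. We may assume that its radius parameter $b$ is non-negative. The operator $\mathsf{Inversion}$ maps $(f,S)$ to $(f|_S)^{-1}$.

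### 4.2. Upper and lower bounds

**Theorem 4.2 (complexity of Inversion).** *$\mathsf{Inversion}$ is $(\boldsymbol\theta,\boldsymbol\iota_\subseteq)$-computable. With $K(n):=\overline\mu(\underline\mu(n+2)+4)-n$, the running time at precision $n$ is at most*

$$(2^{db}+n+1)\cdot2^{d(K(n)+3)}\tag{2}$$

*times a second-order polynomial. In particular:*

1. *In general, $K(n)\le\overline\mu\circ\underline\mu\circ\overline\mu(n+6)$.*
2. *For bi-Hölder functions, $K(n)=\big((\overline\alpha\,\underline\alpha)^{-1}-1\big)n+O(1)$.*
3. *For bi-Lipschitz functions, $K(n)=\overline c+\underline c+6$ is constant, so $\mathsf{Inversion}$ is computable in parameterized polynomial time.*

These are the three assertions of [RN18, §5.2]. The estimate there also contains a constant shift of $n$ and the factor $2^{db}$. The exponential growth in item 2 cannot be removed:

**Proposition 4.3.** *Fix $0<\alpha<1$. Every machine for $\mathsf{Inversion}$ needs $2^{(1-\alpha)n-O(1)}$ queries in the worst case on bi-Hölder functions with both exponents $\alpha$ and $\overline c=\underline c=b=0$. This holds even for names whose answers have length linear in $n$ and the query length.*

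We prove the theorem first. In round $i$ the algorithm holds a single point within $2^{-i}$ of the preimage, and it looks for the next point nearby.

*Proof of Theorem 4.2.* For $g:=(f|_S)^{-1}$ we output the modulus of continuity $n\mapsto\underline\mu(n+1)+2$ and the modulus of unicity $\overline\mu$. It remains to answer a query $(q,n)$. Put

$$\varepsilon_i:=2^{-\underline\mu(i+1)},\qquad m_i:=\underline\mu(i+1)+3,\qquad k_i:=\overline\mu(m_i+1)\ge i+1.$$

Say that $p$ *passes test $i$* if $p\in B_{k_i}$ and $\|\phi(p,m_i)-q\|\le\varepsilon_i/2$.

*Algorithm.* Let $W_0:=\overline B(0,2^{b+1})$. For $i=0,\dots,n+1$, let $p_i$ be the first point of $W_i\cap\mathbb D^d_{k_i}$ that passes test $i$, and set $W_{i+1}:=\overline B(p_i,2^{-i+1})$. Output $p_{n+1}$. If some round finds no point, output $0$.

*Correctness.* By Definition 4.1 and our choice of modulus, nothing is required unless some $x\in S$ satisfies $\|f(x)-q\|\le\varepsilon_{n+1}/4$. Fix such an $x$. It suffices to show that the output is within $2^{-(n+1)}$ of $x$.

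We first check that, for $p\in B_{k_i}$ and $z\in S$,

$$\|p-z\|\le2^{-k_i}\implies\|\phi(p,m_i)-f(z)\|\le\varepsilon_i/4.\tag{3}$$

The point $z'$ of Definition 4.1 satisfies $\|z-z'\|\le2^{-k_i+1}\le2^{-\overline\mu(m_i)}$. Hence the error in (3) is at most $2^{-m_i-1}+2^{-m_i}\le\varepsilon_i/4$.

For every $i\le n+1$ we have $\|f(x)-q\|\le\varepsilon_i/4$, and two facts follow.

**(a) Some point passes test $i$.** Take $p\in B_{k_i}$ within $2^{-k_i}$ of $x$, and apply (3) with $z=x$.

**(b) Every point $p$ that passes test $i$ is within $2^{-i}$ of $x$.** Take $z\in S$ within $2^{-k_i}$ of $p$. By (3),

$$\|f(z)-f(x)\|\le\varepsilon_i/4+\varepsilon_i/2+\varepsilon_i/4=2^{-\underline\mu(i+1)}.$$

So $\|z-x\|\le2^{-i-1}$, and $\|p-x\|\le2^{-k_i}+2^{-i-1}\le2^{-i}$.

By (b), all points passing test $0$ lie in $W_0$. Again by (b), once $p_i$ is found, all points passing test $i+1$ are within $2^{-i}+2^{-i-1}$ of $p_i$ and thus lie in $W_{i+1}$. By (a), every round therefore succeeds, and (b) gives $\|p_{n+1}-x\|\le2^{-(n+1)}$.

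*Complexity.* The following count holds for every $q$. By (1), round $0$ tests at most $2^{d(b+k_0+3)}$ points, and round $i\ge1$ tests at most $2^{d(k_i-i+4)}$. Since the $k_i$ strictly increase,

$$k_i-i\le k_{n+1}-(n+1)=K(n)-1.$$

So (2) bounds the total number of tests. Each test consists of at most two oracle queries and a comparison of dyadic numbers, and takes second-order polynomial time.

Item 1 follows from $\underline\mu(n+2)+4\le\underline\mu(n+6)$ and $\overline\mu(j)\ge j$. Items 2 and 3 follow by substituting the moduli. ∎

*Proof of Proposition 4.3.* We work on the first coordinate axis. For large $n$, put

$$N:=n-2,\qquad M:=2^{\lfloor(1-\alpha)N\rfloor},\qquad S:=\{j2^{-N}\mid0\le j<M\}.$$

Every permutation $\pi$ of $S$ satisfies $|\pi(x)-\pi(y)|\le2^{-\alpha N}\le|x-y|^\alpha$ for $x\ne y$, and so does $\pi^{-1}$. Name $\pi$ by letting $\phi(p,m)$ be its value at a fixed nearest point of $S$ to $p$, padded to a common length $O(N)$. The rest of the name does not depend on $\pi$.

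A correct answer to the query $(0,n)$ is within $2^{-n}$ of $\pi^{-1}(0)$, and so determines it. An adversary assigns a fresh non-zero value to each point of $S$ that the machine's queries touch. After at most $M-2$ queries, two points remain untouched, and either can still be $\pi^{-1}(0)$. Hence $M-1$ queries are needed. ∎

### 4.3. Dependence on the conventions

**Remark 4.4 (integer precisions).** Suppose names accept negative precisions, as [RN18] also allows. For the Lipschitz moduli, $k_i=i+\overline c+\underline c+5$, and (a) and (b) hold for negative $i$ too. Start at $i=-b$ with the window $\overline B(0,2^{b+1})$. The number of tests is then at most $(n+b+2)\,2^{d(\overline c+\underline c+9)}$. This is polynomial in $n$, $b$ and the two Lipschitz constants.

**Remark 4.5 (Lipschitz constants as advice).** Item 3 also holds if the name carries arbitrary moduli and Lipschitz constants $2^{\overline c},2^{\underline c}$ for $f|_S$ and its inverse are supplied separately. Use

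$$\varepsilon_i:=2^{-(i+1+\underline c)},\qquad m_i:=i+\underline c+5,\qquad k_i:=m_i+\overline c+2.$$

Each point of $B_j$ has a point of $B_{j+1}$ within $3\cdot2^{-j-1}$, found among $7^d$ grid points. Follow such steps from $p\in B_{k_i}$ to some $p'\in B_j$ with $j\ge\overline\mu(m_i+1)$, and test $\phi(p',m_i)$ in place of $\phi(p,m_i)$.

Take $y\in S$ within $2^{-j}$ of $p'$. The argument for (3) gives $\|\phi(p',m_i)-f(y)\|\le2^{-m_i+1}=\varepsilon_i/8$. Any $z$ as in (3) is within $5\cdot2^{-k_i}$ of $y$, so $\|f(y)-f(z)\|\le\varepsilon_i/8$. Thus (3) holds for the modified test. The rest of the proof applies with the output moduli $n+\underline c+3$ and $n+\overline c$.

**Remark 4.6 (strict monotonicity).** If constant moduli were admitted, no time bound in terms of the moduli would exist. Let $S=\operatorname{dom}f$ consist of $x_j:=1/3+j(1+\epsilon)$ for $0\le j\le4$, and let $f(x_j):=2j$. Both moduli can be identically $0$. A name may report the value at an even-indexed point unless the query is within $\epsilon$ of $x_1$ or $x_3$. As $\epsilon\to0$, such queries become arbitrarily long. Without them, a machine cannot distinguish $f$ from the function with $f(x_1)$ and $f(x_3)$ exchanged.

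## 5. Future research

For bi-Hölder functions with both exponents $\alpha$, our bounds place the binary logarithm of the query complexity between $(1-\alpha)n-O(1)$ and $d(\alpha^{-2}-1)n+O(\log n)$. It would be interesting to find the correct coefficient of $n$, and to see how it changes when $S$ must be a cube.
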